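\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{booktabs}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{setspace}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\IS}{\mathit{IS}}

\title{Conditioning Without Sure Loss\\ under Partial Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\onehalfspacing

\begin{abstract}
This paper determines which ways of conditioning on the data are compatible with frequentist dominance in partially identified models with positive likelihood. We allow any monotone, translation-invariant conditional criterion that responds to the data, and assume no priors, updating rule, or ambiguity attitude. Our main result shows that such a criterion is weakly admissible in point-identified problems, and is never strictly dominated by a constant action, if and only if it averages fixed convex functionals on the identified sets against a single reduced-form posterior. In particular, conditional Gamma-minimax with a common reduced-form prior either exhibits partially identified ambiguity or, in some three-action problem, has higher risk at every parameter value than an action that ignores the data. The excess risk can approach half the range of the loss. We draw consequences for regret, Hurwicz criteria, and the choice of prior sets.
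\end{abstract}

\newpage

\section{Introduction}

When a parameter is only partially identified, no amount of data removes the influence of the prior. A common response is to specify a set of priors, update each of them, and take the action with the smallest worst-case posterior expected loss \citep[e.g.,][]{GK,CMS}. This conditional $\Gamma$-minimax criterion is tractable, but it disagrees with its ex ante counterpart \citep[e.g.,][]{Augustin,Stoye,Fernandez}. It is also only one of many ways to act on data under ambiguity. Which of them can be defended?

\cite{Lim} proposes an answer for conditional $\Gamma$-minimax. Among prior sets with a common predictive distribution, the posterior sets average back to the prior set exactly when that set is \emph{partially identified}, meaning that it combines one reduced-form prior with a separate set of conditional priors on each identified set. Lim calls the averaging property Aumann plausibility and recommends conditioning only when it holds. Two questions remain. A decision maker (DM) who does not accept this property as a norm may ask what she loses, in terms of risk, by violating it. She may also ask whether another updating rule, or another attitude toward ambiguity, would escape the restriction.

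We answer both questions using only comparisons of risk functions. Our primitive is a \emph{conditional criterion}, which ranks actions after each data realization. It must prefer smaller losses and be unaffected by adding a constant to all losses, but it need not come from priors. We impose two requirements. First, when the loss differences between actions are point identified, the resulting rule should not be strictly dominated. Second, in any problem, the rule should not be strictly dominated by an action that ignores the data. We call a failure of the second requirement a \emph{sure loss}. A DM who incurs one would do better at every parameter value by throwing her sample away.

Our main result (Theorem~\ref{thm:main}) shows that a criterion that responds to the data meets both requirements if and only if it evaluates a loss function $f$ by
\begin{align*}
V_y(f)=\int_\Phi U_\phi(f)\,\rho_y(d\phi).
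\end{align*}
Here $\rho_y$ is the posterior of a single prior on the reduced-form parameter $\phi$, and $U_\phi$ is a convex functional that depends only on the losses in the identified set at $\phi$ and does not depend on the data $y$. Dominance therefore delivers the reduced-form prior, Bayesian updating of that prior, separability across identified sets, and ambiguity aversion. This is a complete class theorem for conditional criteria, and it gives a finite-sample frequentist foundation for the approach of \cite{GK}.

For conditional $\Gamma$-minimax we obtain a classification of all prior sets (Theorem~\ref{thm:gamma}). If the priors disagree about the reduced form, the rule is strictly dominated in some point-identified problem. If they agree but the set is not partially identified, the rule incurs a sure loss in a problem with three actions. If the set is partially identified, neither can happen. The sure loss survives randomization and the use of regret, and it can approach half the range of the loss. We also show that, among criteria that use only the bounds of the loss on each identified set, the worst case is the only one that avoids it.

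\subsection{Related Literature}

The closest work is \cite{Lim}, from which we take the definition of a partially identified set and the setting of our example. Our proof also follows that paper in generating an algebra of functions from the sampling probabilities of events. Lim's theorem allows zeros in the likelihood. Ours does not, and Section~\ref{sec:limits} shows that it cannot. \cite{LimPark} axiomatize dynamically consistent ex ante criteria built from general interim criteria, and our result can be read as a restriction on the interim criteria that should be used. The idea of placing a prior on the identified part of a model and taking the worst case over the rest goes back to \cite{Hurwicz}.

A Bayesian never expects to be harmed by free information \citep{Good}. Many examples show that this can fail without expected utility or with multiple priors \citep[e.g.,][]{Wakker,Seidenfeld,GH04}, and rectangularity is the standard remedy \citep{ES,GH11}. For agents with precise but non-Bayesian posteriors, \cite{MorrisShin} and \cite{vBW} study when information is harmful on average under a given prior. Our notion of harm refers to no prior and no ex ante criterion, and we characterize the nonlinear criteria that avoid it.

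Finally, our results relate to the complete class theorems of \cite{Wald} and the coherence theorems of \cite{FP} and \cite{HS}, which derive a single prior from dominance. In the coherence theorems an opponent sets the stakes after seeing the data. We fix the set of actions in advance, as in an ordinary statistical decision problem, and we demand admissibility only where there is no identification problem. This is what leaves room for ambiguity.

The paper proceeds as follows. Section~\ref{sec:example} exhibits a sure loss in a simple example, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the two theorems. Section~\ref{sec:discussion} discusses their consequences and limits, and Section~\ref{sec:conclusion} concludes.

\section{Motivating Example}\label{sec:example}

\subsection{Preliminaries}

We use the evidence aggregation setting in Section~2 of \cite{Lim}. The effect of a policy is $\phi\in\{-2,2\}$ in a study population and $\theta=\phi+\beta$ in the target population, where the bias $\beta\in[-1,1]$ is unidentified. The data take two values, with $\ell(y_1\mid\phi=-2)=\ell(y_2\mid\phi=2)=3/4$. The set $\Pi^F$ contains all priors that make the two values of $\phi$ equally likely. The set $\Pi^R\subseteq\Pi^F$ adds the restriction $\E[\beta]=0$.

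The DM chooses among three actions, whose losses appear in the first two columns below. The last two columns give worst-case posterior expected losses under $\Pi^R$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
 & Loss if $\phi=-2$ & Loss if $\phi=2$ & After $y_1$ & After $y_2$\\
\midrule
$a_0$ & $3\beta$ & $3\beta$ & $3/2$ & $3/2$\\
$a_1$ & $2\beta+1$ & $6\beta+1$ & $1$ & $5$\\
$a_2$ & $6\beta+1$ & $2\beta+1$ & $5$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Restricted Ambiguity}

Under a prior in $\Pi^R$, the conditional mean of $\beta$ is some $t\in[-1,1]$ at $\phi=2$ and $-t$ at $\phi=-2$. After $y_1$, the posterior expected losses of the three actions are $-3t/2$, $1$, and $1-4t$. After $y_2$, they are $3t/2$, $1+4t$, and $1$. Maximizing over $t$ gives the table, so the conditional $\Gamma$-minimax rule takes $a_i$ after $y_i$. At either value of $\phi$, its risk is
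\begin{align*}
\tfrac34(2\beta+1)+\tfrac14(6\beta+1)=3\beta+1.
\end{align*}
Always taking $a_0$ has risk $3\beta$. Conditioning thus costs the DM exactly one unit at every parameter value.

The source of the loss is that the worst case for $a_0$ is $t=-1$ after $y_1$ and $t=1$ after $y_2$. The data carry no information about $\beta$ given $\phi$, yet they change what the DM fears about it. She pays to insure against opposite contingencies after the two realizations, and the two insurance contracts cancel in expectation.

\subsection{Full Ambiguity}

Under $\Pi^F$, the worst case for every action is $\beta=1$, whatever the data. The three actions are valued at $3,4,6$ after $y_1$ and at $3,6,4$ after $y_2$, so the DM always takes $a_0$. The rest of the paper shows that the contrast between the two sets is general, and that it is not specific to $\Gamma$-minimax.

\section{Model}\label{sec:model}

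\subsection{Preliminaries}

Let $\Theta$ and $\Phi$ be compact metric spaces of structural and reduced-form parameters, linked by a continuous surjection $\varphi:\Theta\to\Phi$. The identified set at $\phi$ is $\IS(\phi)=\varphi^{-1}(\phi)$. The data lie in a standard Borel space $Y$ and have distribution $P_{\varphi(\theta)}$. We maintain the following assumption.

\begin{assumption}\label{ass}
Each $P_\phi$ has a density $\ell(y\mid\phi)$ with respect to a probability measure $\nu$. For every $y$, the function $\ell_y:=\ell(y\mid\cdot)$ is continuous and strictly positive. The map $\phi\mapsto P_\phi$ is one-to-one.
\end{assumption}

This covers, for instance, samples of any size from an exponential family whose natural parameter ranges over a compact subset of the interior of its domain. Statements about almost every $y$ refer to $\nu$.

We give $C(\Theta)$ the supremum norm and regard $C(\Phi)$ as the subspace of functions that are constant on identified sets. For $\pi\in\Delta(\Theta)$, we write $\pi(f)=\int f\,d\pi$ and denote the posterior by $\pi_y(f)=\pi(\ell_yf)/\pi(\ell_y)$. For each $y$, the map $\pi\mapsto\pi_y$ is a homeomorphism in the weak topology. The same notation applies to $\rho\in\Delta(\Phi)$. The density of $\rho_y$ with respect to $\rho$ is bounded and bounded away from zero, and $\pi$ has reduced-form marginal $\rho$ exactly when $\pi_y$ has marginal $\rho_y$.

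A \emph{decision problem} is a finite family of loss functions $L_a\in C(\Theta)$, $a\in\mathcal A$. A \emph{rule} is a measurable map $\delta:Y\to\Delta(\mathcal A)$, with risk
\begin{align*}
R(\theta,\delta)=\int_Y\sum_a\delta(a\mid y)L_a(\theta)\,P_{\varphi(\theta)}(dy).
\end{align*}
We say that $\delta'$ \emph{strictly dominates} $\delta$ if $R(\theta,\delta')<R(\theta,\delta)$ for every $\theta$. By Scheff\'e's lemma, $\phi\mapsto P_\phi$ is continuous in total variation. Risk functions are therefore continuous, and strict dominance always holds with a uniform margin.

\subsection{Conditional Criteria}

\begin{definition}[Conditional Criterion]
A conditional criterion is a family of functionals $V_y:C(\Theta)\to\R$, measurable in $y$, such that $V_y(0)=0$ and
\begin{align}
V_y(f)-V_y(g)\le\max_\Theta\,(f-g)\qquad\text{for all }f,g\in C(\Theta).\label{eq:niv}
\end{align}
A rule is $V$-optimal if, for almost every $y$, it is supported on the minimizers of $a\mapsto V_y(L_a)$.
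\end{definition}

Condition \eqref{eq:niv} is equivalent to monotonicity together with $V_y(f+t)=V_y(f)+t$ for constants $t$. We identify criteria that agree for almost every $y$. A criterion is \emph{convex} if each $V_y$ is convex. It is \emph{responsive} if $y\mapsto V_y(c)$ is not almost everywhere constant for some $c\in C(\Phi)$, so that the data matter in at least one choice about the reduced form.

\begin{example}
For a nonempty closed convex $\Pi\subseteq\Delta(\Theta)$, conditional $\Gamma$-minimax is the convex criterion
\begin{align*}
V^\Pi_y(f)=\max_{\pi\in\Pi}\pi_y(f).
\end{align*}
The definition also covers rules that discard priors with low likelihood, weighted averages of the best and worst case, variational preferences \citep{MMR} under any updating rule, and the worst case over a confidence set \citep{Manski}.
\end{example}

Our two requirements are as follows. Both give the DM the benefit of the doubt in breaking ties.

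\begin{definition}[Admissibility under Point Identification]
A problem is point identified if $L_a-L_b\in C(\Phi)$ for all actions $a,b$. A criterion $V$ is admissible under point identification if every such problem has a $V$-optimal rule that is not strictly dominated.
\end{definition}

\begin{definition}[Sure Loss]
A criterion $V$ incurs a sure loss in a problem if every $V$-optimal rule is strictly dominated by a constant action $a\in\mathcal A$. It avoids sure loss if there is no such problem.
\end{definition}

\subsection{Partially Identified Criteria}

Given $\rho\in\Delta(\Phi)$, a \emph{local family} is a collection of functionals $U_\phi:C(\Theta)\to\R$, measurable in $\phi$, such that for $\rho$-almost every $\phi$ we have $U_\phi(0)=0$ and
\begin{align}
U_\phi(f)-U_\phi(g)\le\max_{\IS(\phi)}\,(f-g)\qquad\text{for all }f,g\in C(\Theta).\label{eq:local}
\end{align}
Thus $U_\phi(f)$ depends only on the restriction of $f$ to $\IS(\phi)$, and $U_\phi(f+c)=U_\phi(f)+c(\phi)$ for $c\in C(\Phi)$.

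\begin{definition}[Partially Identified Criterion]
A criterion $V$ is partially identified if there are $\rho\in\Delta(\Phi)$ and a local family $U$, with $U_\phi$ convex for $\rho$-almost every $\phi$, such that for almost every $y$,
\begin{align}
V_y(f)=\int_\Phi U_\phi(f)\,\rho_y(d\phi)\qquad\text{for all }f\in C(\Theta).\label{eq:rep}
\end{align}
\end{definition}

By convex duality, each $U_\phi$ is a penalized worst case over distributions on $\IS(\phi)$. The choice $U_\phi(f)=\max_{\IS(\phi)}f$ gives the full ambiguity criterion of \cite{GK}.

Following \cite{Lim}, a closed convex \emph{set} $\Pi$ is partially identified if there are $\rho\in\Delta(\Phi)$ and a measurable correspondence with nonempty closed convex values $\Pi_\phi\subseteq\Delta(\IS(\phi))$ such that
\begin{align*}
\Pi=\E_\rho[\Pi_\phi]:=\Big\{\int_\Phi\pi_\phi\,\rho(d\phi):\phi\mapsto\pi_\phi\text{ is a measurable selection of }\Pi_\phi\Big\}.
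\end{align*}
The next lemma recovers $U$ from $V$ and connects the two definitions.

\begin{lemma}\label{lem:loc}
Fix $y$, and suppose \eqref{eq:rep} holds at $y$ for a local family $U$, convex or not.
\begin{enumerate}
\item If $V'_y\le V_y$ has the same form with $(\rho',U')$, then $\rho'=\rho$ and $U'_\phi\le U_\phi$ for $\rho$-almost every $\phi$. In particular, $(\rho,U)$ is unique up to null sets.
\item If $V_y$ is convex or positively homogeneous, then so is $\rho$-almost every $U_\phi$.
\item If $V_y$ is both, then $\{\pi:\pi_y\le V_y\}=\E_\rho[\Pi_\phi]$, where $\Pi_\phi=\{\pi:\pi\le U_\phi\}$ has support function $U_\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{pf:loc}.
\end{proof}

\section{Theoretical Results}\label{sec:results}

\subsection{Foundations for the Reduced-Form Prior}

We begin with the first requirement. Call $V$ \emph{reduced-form Bayesian} if there is $\rho\in\Delta(\Phi)$ such that, for almost every $y$,
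\begin{align}
V_y(f+c)=V_y(f)+\rho_y(c)\qquad\text{for all }f\in C(\Theta),\ c\in C(\Phi).\label{eq:rfb}
\end{align}
Such a criterion is responsive exactly when $\rho$ is not a point mass.\footnote{If $\rho_y$ does not depend on $y$, then it equals its average $\rho$. Almost every $\ell_y$ is then constant on the support of $\rho$, which is a single point by Assumption~\ref{ass}.}

\begin{proposition}\label{prop:bayes}
Let $V$ be responsive or convex.
\begin{enumerate}
\item $V$ is admissible under point identification if and only if it is reduced-form Bayesian.
\item Every decision problem has a $V$-optimal rule that is not strictly dominated if and only if $V_y=\pi_y$ almost everywhere for a single prior $\pi\in\Delta(\Theta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{pf:bayes}.
\end{proof}

Wald's argument supplies a prior for each decision problem separately. The content of the proposition is that one prior must serve for all of them. The second part explains why we do not demand admissibility in every problem: doing so rules out ambiguity altogether.

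\subsection{Main Characterization}

Condition \eqref{eq:rfb} says little about ambiguous losses. The DM may still link different identified sets, as in Section~\ref{sec:example}, revise her ambiguity arbitrarily with the data, or be ambiguity seeking. Our main result shows that each of these leads to a sure loss.

\begin{theorem}\label{thm:main}
Let $V$ be a conditional criterion that is responsive or convex. The following are equivalent:
\begin{enumerate}
\item $V$ is admissible under point identification and avoids sure loss.
\item $V$ is partially identified.
\end{enumerate}
If $V$ is partially identified, both requirements hold for every $V$-optimal rule. If $V$ is reduced-form Bayesian but not partially identified, it incurs a sure loss in a problem with three actions.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:main}.
\end{proof}

Sufficiency follows from Jensen's inequality, and necessity takes three steps. At a generic loss $f$, the derivative of $V_y$ is a probability measure, the belief with which the DM evaluates small changes to $f$. We first show that its conditional distributions on identified sets cannot vary with $y$. If they did, we could offer two opposite insurance contracts as in the example. It follows that the derivatives of the functionals $V_y$ are the posteriors of one prior, which may depend on $f$. Second, after smoothing, symmetry of second derivatives forces the Hessian to commute with multiplication by sampling probabilities, and hence by every function of $\phi$. This gives the separable form \eqref{eq:rep}, by an argument in the spirit of \cite{Leontief}. Third, sampling noise randomizes the DM's action, and we turn any nonconvexity of $U_\phi$ into a sure loss from that randomization.

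\subsection{Conditional $\Gamma$-Minimax}

Because $V^\Pi$ is convex, Theorem~\ref{thm:main} applies to every prior set. No common predictive distribution is required.

\begin{theorem}\label{thm:gamma}
Let $\Pi\subseteq\Delta(\Theta)$ be nonempty, closed, and convex. Exactly one of the following cases holds.
\begin{enumerate}
\item The priors in $\Pi$ do not share a reduced-form marginal. Then there is a point-identified problem in which every conditional $\Gamma$-minimax rule is strictly dominated.
\item They share a marginal, but $\Pi$ is not partially identified. Then there is a three-action problem with an action $a_0$ such that every conditional $\Gamma$-minimax rule $\delta$ satisfies
\begin{align*}
R(\theta,\delta)>L_{a_0}(\theta)\qquad\text{for every }\theta\in\Theta.
\end{align*}
\item $\Pi$ is partially identified. Then $V^\Pi$ is a partially identified criterion, and every conditional $\Gamma$-minimax rule meets both requirements. In every problem, its ex ante worst-case Bayes risk is at most that of any constant action.
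\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:gamma}.
\end{proof}

\begin{remark}[Aumann Plausibility]
For Euclidean $\Theta$ and $Y$, Theorem~1 of \cite{Lim} states that a prior set with a common predictive distribution is Aumann plausible if and only if it is partially identified. Among sets with a common reduced-form prior, Aumann plausibility is therefore equivalent to avoiding sure loss. When the predictive distribution determines the reduced-form prior, as in the Gaussian location model, these are all the sets that Lim considers.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Size and Robustness of the Sure Loss}

The proof of Theorem~\ref{thm:main} uses small bets, but the loss need not be small.

\begin{proposition}\label{prop:size}
Suppose losses take values in $[0,1]$. If a conditional $\Gamma$-minimax rule $\delta$ satisfies $R(\cdot,\delta)\ge L_a+\epsilon$ for some action $a$, then $\epsilon\le1/2$. Every $\epsilon<1/2$ is attained in a finite model in which the priors share a reduced-form marginal and the conditional rule is unique.
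\end{proposition}
\begin{proof}
See Appendix~\ref{pf:size}.
\end{proof}

Applications often let the DM hedge by randomizing, or replace loss with regret \citep[e.g.,][]{Fernandez}. Neither change removes the sure loss.

\begin{proposition}\label{prop:robust}
In the second case of Theorem~\ref{thm:gamma}, a sure loss also occurs
\begin{enumerate}
\item in a three-action problem, when the DM minimizes $V_y^\Pi(\sum_ap_aL_a)$ over $p\in\Delta(\mathcal A)$;
\item in a five-action problem, when the DM minimizes the worst-case posterior regret $V_y^\Pi(L_a-\min_bL_b)$ over $a\in\mathcal A$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{pf:robust}.
\end{proof}

\subsection{Implications for Robust Bayesian Analysis}

\paragraph{Criteria Based on Bounds} A researcher who will assume nothing beyond the identified set can use only the lower and upper bounds of the loss on it. This suggests criteria of the form
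\begin{align}
V_y(f)=\int_\Phi G_\phi\Big(\min_{\IS(\phi)}f,\ \max_{\IS(\phi)}f\Big)\,\rho_y(d\phi),\label{eq:bounds}
\end{align}
where $G_\phi$ is measurable in $\phi$ and nondecreasing, with $G_\phi(0,0)=0$ and $G_\phi(s+r,t+r)=G_\phi(s,t)+r$. The Hurwicz weighted averages of the two bounds are the leading examples.

\begin{proposition}\label{prop:bounds}
Suppose $\rho$ is not a point mass and $\rho$-almost every identified set has at least three points. The criterion \eqref{eq:bounds} avoids sure loss if and only if, for $\rho$-almost every $\phi$, $G_\phi(s,t)=t$ for all $s\le t$.
\end{proposition}
\begin{proof}
See Appendix~\ref{pf:bounds}.
\end{proof}

The full ambiguity criterion of \cite{GK} is thus the only member of this class that survives. Any positive weight on the lower bound produces a sure loss.

\paragraph{Repairing a Prior Set} Suppose the priors in $\Pi$ share a nondegenerate marginal but are linked across identified sets, for example by a moment restriction. Any updating rule that takes the worst case over some subset of the posteriors is reduced-form Bayesian. By Theorem~\ref{thm:main}, it can avoid sure loss only by acting as if the prior set were partially identified. If the DM wishes to keep guarding against every prior in $\Pi$, there is a least conservative way to do so.

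\begin{proposition}\label{prop:hull}
Suppose the priors in $\Pi$ share a reduced-form marginal. There is a smallest partially identified set $\widehat\Pi\supseteq\Pi$, and every partially identified criterion $V\ge V^\Pi$ satisfies $V\ge V^{\widehat\Pi}$.
\end{proposition}
\begin{proof}
See Appendix~\ref{pf:hull}.
\end{proof}

The set $\widehat\Pi$ keeps the restrictions that $\Pi$ places on each identified set and drops those across identified sets. In Section~\ref{sec:example}, it turns $\Pi^R$ into $\Pi^F$.

\subsection{Limits of the Results}\label{sec:limits}

Neither requirement implies the other. In Section~\ref{sec:example}, $\Pi^R$ satisfies only the first, while $\Pi=\Delta(\Theta)$ leads to a constant minimax action and satisfies only the second. The hypothesis that $V$ be responsive or convex cannot be dropped, since the optimist $V_y(f)=\min_\Theta f$ meets both requirements and ignores the data. Positivity of the likelihood cannot be dropped either. If the data in Section~\ref{sec:example} revealed $\phi$, the DM with $\Pi^R$ would take a minimax action on the revealed identified set, and no constant action could strictly dominate her rule.

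Our negative results concern the existence of a decision problem. They do not say that a sure loss arises under a particular loss function such as squared error. We have also not treated noncompact parameter spaces or criteria that violate translation invariance.

\section{Conclusion}\label{sec:conclusion}

Two dominance requirements determine how one may condition on data under partial identification. The DM must be Bayesian about the reduced form, and she must hold a fixed, ambiguity-averse attitude toward each identified set separately. For conditional $\Gamma$-minimax, this means that the prior set must be partially identified. A DM who holds one reduced-form prior but links the identified sets, and who conditions nonetheless, will in some problem do worse at every parameter value than if she had never seen the data.

\appendix
\numberwithin{lemma}{section}

\section{Differentiability}\label{app:diff}

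Let $S$ be $\Theta$ or $\Phi$, and let $W$ be a conditional criterion on $C(S)$. Each $W_y$ is $1$-Lipschitz. We say that $W_y$ is differentiable at $f$ if
\begin{align*}
q_y^f(g):=\lim_{t\to0}\frac{W_y(f+tg)-W_y(f)}{t}
\end{align*}
exists for every $g\in C(S)$ and is linear in $g$. In that case $q_y^f(g)\le\max g$, so $q_y^f\in\Delta(S)$. Call $f$ \emph{regular} if $W_y$ is differentiable at $f$ for almost every $y$. Adding a constant to $f$ changes neither regularity nor the derivative. By the Lipschitz property, differentiability can be checked along rational $t$ and countably many $g$. Hence the set of differentiability points $(y,f)$, and the derivative on that set, are jointly measurable.

Fix a dense subspace $E\subseteq C(S)$ with a finite or countable Hamel basis $(e_j)$ of unit vectors. Let $Z_1,Z_2,\dots$ be independent, with a common $C^\infty$ density supported in $[-1,1]$. For $\sigma>0$, set $\xi=\sigma\sum_j2^{-j}Z_je_j$, so that $\|\xi\|\le\sigma$. We write $\partial_g$ for the derivative with respect to $f$ in direction $g$. The following facts are standard \citep[see][Chapter~6]{BL}, and we include the short proof.

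\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item For every $f$, the point $f+\xi$ is almost surely regular. In particular, regular points are dense.
\item For all $y,f,g$, we have $\partial_g\,\E W_y(f+\xi)=\E\,q_y^{f+\xi}(g)$.
\item If $\Psi:C(S)\to\R$ is Borel and bounded on bounded sets, then $f\mapsto\E\Psi(f+\xi)$ is $C^\infty$ along each finite-dimensional subspace of $E$. For $h\in E$, we have $|\partial_h\E\Psi(f+\xi)|\le C_h\sup|\Psi|$, where $C_h$ does not depend on $\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $y$ and $n$, and condition on $(Z_j)_{j>n}$. By Rademacher's theorem, $W_y$ is almost surely differentiable at $f+\xi$ along the span of $e_1,\dots,e_n$. Its directional derivative therefore exists and is linear on $E$ almost surely, and this extends to $C(S)$ by the Lipschitz property. Fubini's theorem gives the first claim, and dominated convergence gives the second. For the third, $z\mapsto\E\Psi(f+\sum_{j\le n}z_je_j+\xi)$ is a convolution with a smooth, compactly supported density on $\R^n$, and derivatives can be placed on that density.
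\end{proof}

\section{Omitted Proofs}

For measurable $B\subseteq Y$, let $w_B(\phi)=P_\phi(B)$. This function is continuous, and it is strictly positive when $\nu(B)>0$. When a reduced-form prior $\rho$ is given, we write $\mu(dy)=\rho(\ell_y)\,\nu(dy)$ for its predictive distribution. The family $\{\ell(\cdot\mid\phi)\}$ is compact in $L^1(\nu)$, hence uniformly integrable.

\subsection{Proof of Lemma~\ref{lem:loc}}\label{pf:loc}

On $C(\Phi)$ we have $V_y=\rho_y$. Applying $V'_y\le V_y$ to $\pm c$ gives $\rho'=\rho$. For closed $K\subseteq\Phi$, let $\psi_n=\max\{0,1-n\,d(\cdot,K)\}$. By \eqref{eq:local}, $U_\phi(\psi_nf)=U_\phi(f)$ on $K$, while $|U_\phi(\psi_nf)|\le\psi_n(\phi)\|f\|\to0$ off $K$. Hence
\begin{align*}
\int_KU_\phi(f)\,\rho_y(d\phi)=\lim_{n\to\infty}V_y(\psi_nf).
\end{align*}
Since $K$ is arbitrary and $\rho_y$ is equivalent to $\rho$, each instance of the comparison inequality, the convexity inequality, or the homogeneity identity passes from $V_y$ to almost every $U_\phi$. Countably many instances suffice by continuity. This proves the first two claims.

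For the third, $U_\phi$ is sublinear and bounded above by $\max_{\IS(\phi)}$. By the Hahn--Banach theorem, it is the support function of the nonempty compact convex set $\Pi_\phi\subseteq\Delta(\IS(\phi))$. The correspondence is measurable, being defined in a compact space by the countably many inequalities $\pi(u_j)\le U_\phi(u_j)$ with $(u_j)$ dense \citep[Chapter~18]{AB}. If $\pi=\int\pi_\phi\,\rho(d\phi)$ with $\pi_\phi\in\Pi_\phi$, then $\pi_y=\int\pi_\phi\,\rho_y(d\phi)\le V_y$. Conversely, suppose $\pi_y\le V_y$. The conditional distributions $(\pi_\phi)$ of $\pi$ form a local family that represents $\pi_y$. By the first claim, $\pi$ has marginal $\rho$ and $\pi_\phi\in\Pi_\phi$ almost everywhere. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:bayes}}\label{pf:bayes}

Both parts rest on the following lemma.

\begin{lemma}\label{lem:bayes}
Let $W$ be a conditional criterion on $C(S)$, where $S$ is $\Theta$ or $\Phi$. Suppose every problem with losses in $C(S)$ has a $W$-optimal rule that is not strictly dominated. If $W$ is convex, or if $W_y(c)$ is not almost everywhere constant for some $c\in C(S)$, then there is $\pi\in\Delta(S)$ with $W_y=\pi_y$ almost everywhere.
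\end{lemma}
\begin{proof}
Suppose $\delta$ is not strictly dominated. The convex set of risk differences $R(\cdot,\delta)-R(\cdot,\delta')$ then misses the open cone of strictly positive functions. By separation, $\delta$ minimizes Bayes risk under some $\pi\in\Delta(S)$. For almost every $y$, it is therefore supported on the minimizers of $\pi_y(L_a)$.

We claim that for any regular $f,g$ there is a prior $\pi$ such that, for almost every $y$,
\begin{align}
\begin{aligned}
W_y(f)<W_y(g)\quad&\Longrightarrow\quad\pi_y=q_y^f\ \text{ and }\ \pi_y(f)\le\pi_y(g),\\
W_y(g)<W_y(f)\quad&\Longrightarrow\quad\pi_y=q_y^g\ \text{ and }\ \pi_y(g)\le\pi_y(f).
\end{aligned}\label{eq:cluster}
\end{align}
Let $(u_j)$ be dense in $C(S)$. For $n,k\ge1$, consider the problem with losses
\begin{align*}
h+\frac1k\sum_{j\le n}s_ju_j,\qquad h\in\{f,g\},\quad s\in\{-1,1\}^n.
\end{align*}
It has a $W$-optimal rule that is Bayes under some $\pi^{n,k}$. Let $\pi^n$ be a limit point of $\pi^{n,k}$ as $k\to\infty$, and let $\pi$ be a limit point of $\pi^n$. Fix $y$ outside the countably many null sets involved, with $W_y(f)<W_y(g)$. For fixed $n$ and large $k$, every $W_y$-optimal action has $h=f$. By differentiability, it also has $s_j=1$ for each $j\le n$ with $q_y^f(u_j)<0$. Since one such action is optimal under $\pi_y^{n,k}$, we get $\pi_y^{n,k}(f)\le\pi^{n,k}_y(g)$, and $\pi_y^{n,k}(u_j)\le0$ for those $j$. Passing to the limits, $\pi_y(f)\le\pi_y(g)$, and $q_y^f(u_j)<0$ implies $\pi_y(u_j)\le0$ for every $j$. If $q_y^f\ne\pi_y$, the set of $u$ with $q_y^f(u)<0<\pi_y(u)$ would be open and nonempty, a contradiction. The second line of \eqref{eq:cluster} is symmetric.

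Taking $g=f+1$ shows that each regular $f$ has a prior $\pi^f$ with $q_y^f=\pi_y^f$ almost everywhere.

Suppose $W$ is convex, and fix a regular $f$. Applying \eqref{eq:cluster} to $f$ and $g+t$ for all rational $t$ gives $q_y^f(f-g)\le W_y(f)-W_y(g)$ almost everywhere. Convexity gives the reverse inequality. Letting $g$ range over a countable dense set of regular points, we see that $W_y$ is affine with slope $\pi_y^f$. Since $W_y(0)=0$, we have $W_y=\pi_y^f$.

Suppose instead that $W_y(c)$ is not almost everywhere constant. Write $f\sim g$ if $W_y(f)-W_y(g)$ is almost everywhere constant. This is a closed equivalence relation with $c\not\sim0$, so there are regular points $f_1\not\sim f_2$. If $f\not\sim g$ are regular, we can add a constant to $g$ so that both cases in \eqref{eq:cluster} have positive measure. A posterior determines its prior, so $\pi^f=\pi^g$. Every regular point is inequivalent to $f_1$ or to $f_2$, and hence all the priors $\pi^f$ equal one prior $\pi$. For any $g$, Lemma~\ref{lem:diff} and Fubini's theorem now give
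\begin{align*}
\E W_y(g+\xi)-\E W_y(\xi)=\int_0^1\E\,q_y^{tg+\xi}(g)\,dt=\pi_y(g)
\end{align*}
for almost every $y$. Let $\sigma\to0$ along a sequence, and let $g$ range over a countable dense set.
\end{proof}

Necessity in the second part of the proposition is the case $S=\Theta$. For the first part, suppose $V$ is admissible under point identification. For $f\in C(\Theta)$, define a criterion on $C(\Phi)$ by $W^f_y(c)=V_y(f+c)-V_y(f)$. The problem with losses $c_a$ under $W^f$ has the same optimal rules and dominance relations as the point-identified problem with losses $f+c_a$ under $V$. Lemma~\ref{lem:bayes} applied to $W^0$ gives $W^0_y=\rho_y$ for some $\rho$. By \eqref{eq:niv},
\begin{align*}
|W^f_y(c)-\rho_y(c)|\le2\|f\|\qquad\text{for all }c\in C(\Phi).
\end{align*}
If $V$ is convex, so is $W^f$. If $V$ is responsive, some $\rho_y(c)$ is nonconstant in $y$, and then so is $W_y^f(tc)$ for large $t$. In either case the lemma shows that $W_y^f$ is linear, and the bound forces $W_y^f=\rho_y$. Letting $f$ range over a countable dense set gives \eqref{eq:rfb}.

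Conversely, under \eqref{eq:rfb}, every $V$-optimal rule in a problem with losses $f+c_a$ minimizes the $\rho$-average of $R(\cdot,\delta)-f\in C(\Phi)$. It is therefore not strictly dominated. Sufficiency in the second part is the same argument with $\pi$ in place of $\rho$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

($2.\Rightarrow1.$) A partially identified criterion satisfies \eqref{eq:rfb}, so the first requirement holds for every optimal rule by the preceding proof. Let $\delta$ be $V$-optimal in any problem, and let $b$ be any action. On $\IS(\phi)$, the risk of $\delta$ equals $\sum_ap_a(\phi)L_a$, where $p_a(\phi)=\int\delta(a\mid y)P_\phi(dy)$. By convexity of $U_\phi$ and Bayes' rule,
\begin{align}
\int U_\phi(R(\cdot,\delta))\,d\rho
&\le\int\sum_ap_a(\phi)U_\phi(L_a)\,d\rho
=\int\sum_a\delta(a\mid y)V_y(L_a)\,d\mu\nonumber\\
&\le\int V_y(L_b)\,d\mu=\int U_\phi(L_b)\,d\rho.\label{eq:jensen}
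\end{align}
If $R(\cdot,\delta)\ge L_b+\epsilon$ with $\epsilon>0$, the left side would exceed the right by at least $\epsilon$. Hence $b$ does not strictly dominate $\delta$.

($1.\Rightarrow2.$) By Proposition~\ref{prop:bayes}, $V$ satisfies \eqref{eq:rfb} for some $\rho$. For the rest of the proof we assume only \eqref{eq:rfb} and that no three-action problem yields a sure loss, so that the last claim of the theorem follows as well. We start with a device for producing sure losses.

\begin{lemma}\label{lem:test}
Let $B_1,B_2\subseteq Y$ be disjoint, with $w_i=w_{B_i}$, and let $M>0$. Let $\delta^\circ$ take action $i$ on $B_i$ and action $0$ elsewhere. There is $\kappa>0$ with the following property. Suppose the losses are $(f,f+g^1,f+g^2)$, where
\begin{align*}
s:=w_1g^1+w_2g^2>0\qquad\text{and}\qquad|g^i|\le Ms\qquad\text{on }\Theta.
\end{align*}
Then every rule whose probability under $\nu$ of departing from $\delta^\circ$ is less than $\kappa$ has risk at least $f+s/2$.
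\end{lemma}
\begin{proof}
The risk of $\delta^\circ$ is $f+s$, and a departure changes the loss by at most $2Ms$. By uniform integrability, we can choose $\kappa$ so that a departure has probability at most $1/(4M)$ under every $P_\phi$.
\end{proof}

The first step shows that the data cannot move the DM's marginal beliefs within identified sets.

\begin{lemma}\label{lem:common}
For each regular $f$ there is $\pi^f\in\Delta(\Theta)$ with marginal $\rho$ such that $q_y^f=\pi_y^f$ for almost every $y$.
\end{lemma}
\begin{proof}
Write $q_y=q_y^f$. By \eqref{eq:rfb}, $q_y$ has marginal $\rho_y$. Let $\gamma(dy,d\theta)=\mu(dy)\,q_y(d\theta)$, and let $\pi^f$ be its marginal on $\Theta$. Under $\gamma$, the pair $(y,\phi)$ has law $\ell(y\mid\phi)\,\nu(dy)\rho(d\phi)$, which is equivalent to $\nu\otimes\rho$. Fix $u\in C(\Theta)$, and let $\bar u(y,\phi)$ be a jointly measurable version of $\E_\gamma[u\mid y,\phi]$ bounded by $\|u\|$. For almost every $y$,
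\begin{align}
q_y(cu)=\int c(\phi)\,\bar u(y,\phi)\,\rho_y(d\phi)\qquad\text{for all }c\in C(\Phi).\label{eq:cond}
\end{align}
If $\bar u$ does not depend on $y$, up to a null set, then it equals $\E_{\pi^f}[u\mid\phi]$, and $q_y(u)=\pi^f_y(u)$ almost everywhere. Applying this to countably many $u$ proves the lemma. It therefore suffices to derive a sure loss when $\bar u$ depends on $y$.

The map $\phi\mapsto\bar u(\cdot,\phi)$ is measurable into the separable space $L^1(\nu)$. Its distribution under $\rho$ is not concentrated on the constants, so its support contains a nonconstant function $v$. Each set $K_n=\{\phi:\|\bar u(\cdot,\phi)-v\|_{L^1(\nu)}<1/n\}$ then has positive measure. Choose a strictly positive $\psi_n\in C(\Phi)$ with $\rho(\psi_n)=1$ that is within $1/n$ of $\1_{K_n}/\rho(K_n)$ in $L^1(\rho)$. The functions
\begin{align*}
d_n(y)=\int|\bar u(y,\phi)-v(y)|\,\psi_n(\phi)\,\rho(d\phi)
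\end{align*}
satisfy $\int d_n\,d\nu\le(1+2\|u\|)/n$. Passing to a subsequence, $d_n\to0$ almost everywhere.

Choose $t_1<t_2$, neither an atom of the distribution of $v$, such that $B_1=\{v<t_1\}$ and $B_2=\{v>t_2\}$ have positive measure. With $w_i=w_{B_i}$, define
\begin{align*}
g^1=\frac{u-t_1}{w_1},\qquad g^2=\frac{t_2-u}{w_2},\qquad\text{so that}\quad w_1g^1+w_2g^2=t_2-t_1>0.
\end{align*}
By \eqref{eq:cond},
\begin{align*}
\rho(\ell_y)\,q_y(\psi_ng^1)=\int\frac{\ell(y\mid\phi)}{w_1(\phi)}\big(\bar u(y,\phi)-t_1\big)\psi_n(\phi)\,\rho(d\phi).
\end{align*}
For fixed $y$, the ratio $\ell_y/w_1$ lies between two positive constants, and replacing $\bar u$ by $v(y)$ changes the integral by $O(d_n(y))$. So for almost every $y$, the number $q_y(\psi_ng^1)$ eventually has the sign of $v(y)-t_1\neq0$. Likewise, $q_y(\psi_ng^2)$ eventually has the sign of $t_2-v(y)\neq0$.

By differentiability, we can choose $\epsilon_n>0$ such that, outside a set of measure $1/n$, the difference $V_y(f+\epsilon_n\psi_ng^i)-V_y(f)$ has the sign of $q_y(\psi_ng^i)$ whenever the latter is nonzero. Consider the problem with losses
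\begin{align*}
f,\qquad f+\epsilon_n\psi_ng^1,\qquad f+\epsilon_n\psi_ng^2.
\end{align*}
Outside a set whose measure tends to zero, the unique optimal action is $i$ on $B_i$ and $0$ elsewhere. Lemma~\ref{lem:test} applies with $s=\epsilon_n\psi_n(t_2-t_1)$ and $M=\max_i\|g^i\|/(t_2-t_1)$, which does not depend on $n$. For large $n$, action $0$ therefore strictly dominates every $V$-optimal rule.
\end{proof}

The second step integrates this property of the derivatives.

\begin{lemma}\label{lem:sep}
If \eqref{eq:rfb} and the conclusion of Lemma~\ref{lem:common} hold, then \eqref{eq:rep} holds for some local family $U$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a countable algebra generating the Borel sets of $Y$, and let $\mathcal P\subseteq C(\Phi)$ be the algebra of functions generated by $\{w_B:B\in\mathcal B\}$. It contains the constants, and it separates points because $\phi\mapsto P_\phi$ is one-to-one. By the Stone--Weierstrass theorem, it is dense in $C(\Phi)$. In Appendix~\ref{app:diff}, take $E$ to be a countably generated dense subalgebra of $C(\Theta)$ that contains $\mathcal P$. Fix $\sigma>0$ and define
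\begin{align*}
F_B(f)=\E\int_BV_y(f+\xi)\,\mu(dy),\qquad Q_f(g)=\E\,\pi^{f+\xi}(g).
\end{align*}
The second expression is well defined because $\pi^h(g)=\int q_y^h(g)\,d\mu$ is measurable in regular $h$. Each $Q_f$ is a probability measure with marginal $\rho$. Any $\pi$ with marginal $\rho$ satisfies $\int_B\pi_y(g)\,d\mu=\pi(w_Bg)$, so Lemma~\ref{lem:diff} gives
\begin{align}
\partial_gF_B(f)=Q_f(w_Bg).\label{eq:grad}
\end{align}

For $g\in C(\Theta)$ and $h\in E$, let $H_f(g,h)=\partial_hQ_f(g)$. By Lemma~\ref{lem:diff}, this form is bilinear and $|H_f(g,h)|\le C_h\|g\|$. Since $F_B$ is smooth along finite-dimensional subspaces of $E$, equality of mixed partial derivatives in \eqref{eq:grad} gives $H_f(w_Bg,h)=H_f(w_Bh,g)$ for $g,h\in E$. The case $B=Y$ shows that $H_f$ is symmetric on $E$. Hence
\begin{align*}
H_f(wg,h)=H_f(g,wh)\qquad\text{for all }g,h\in E
\end{align*}
holds for $w=w_B$. This identity is preserved by linear combinations and products of the multipliers $w$, so it holds for all $w\in\mathcal P$. By symmetry and continuity in the first argument, we conclude that
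\begin{align*}
H_f(wg,h)=H_f(wh,g)\qquad\text{for all }w\in C(\Phi),\ g,h\in E.
\end{align*}

Thus, for each $w\in C(\Phi)$, the smooth one-form $g\mapsto Q_f(wg)$ is closed on every finite-dimensional subspace of $E$. By the Poincar\'e lemma, it has the potential $\Lambda_f(w)=\int_0^1Q_{tf}(wf)\,dt$, so that
\begin{align}
\Lambda_f(w)-\Lambda_g(w)=\int_0^1Q_{g+t(f-g)}\big(w(f-g)\big)\,dt\qquad\text{for }f,g\in E.\label{eq:pot}
\end{align}
Since $|\Lambda_f(w)|\le\|f\|\,\rho(|w|)$, there is $U^\sigma(f)\in L^\infty(\rho)$ of norm at most $\|f\|$ with $\Lambda_f(w)=\rho(wU^\sigma(f))$. For $w\ge0$, the right side of \eqref{eq:pot} is at most $\int w(\phi)\max_{\IS(\phi)}(f-g)\,d\rho$. It follows that $U^\sigma$ satisfies the inequality in \eqref{eq:local} almost everywhere, for each pair $f,g\in E$. Moreover, \eqref{eq:grad} gives $\Lambda_f(w_B)=F_B(f)-F_B(0)$, and so
\begin{align*}
\Big|\rho(w_BU^\sigma(f))-\int_BV_y(f)\,d\mu\Big|\le2\sigma.
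\end{align*}

Let $E_0\subseteq E$ be countable and dense, with $0\in E_0$. Choose a sequence $\sigma\to0$ along which $U^\sigma(f)$ has a weak$^*$ limit $U(f)$ in $L^\infty(\rho)$ for every $f\in E_0$. The inequalities \eqref{eq:local} pass to the limit, and
\begin{align*}
\int_BV_y(f)\,d\mu=\rho(w_BU(f))=\int_B\rho_y(U(f))\,d\mu\qquad\text{for all }B\in\mathcal B.
\end{align*}
Hence \eqref{eq:rep} holds on $E_0$ for almost every $y$. Outside one $\rho$-null set, $U_\phi$ is $1$-Lipschitz on $E_0$. Extending it by continuity gives \eqref{eq:local} and \eqref{eq:rep} on all of $C(\Theta)$.
\end{proof}

If $V$ is convex, Lemma~\ref{lem:loc} shows that almost every $U_\phi$ is convex, and we are done. The last step covers the remaining case.

\begin{lemma}\label{lem:convex}
If $V$ is responsive, then $U_\phi$ is convex for $\rho$-almost every $\phi$.
\end{lemma}
\begin{proof}
Take $c\in C(\Phi)$ with $\rho_y(c)$ nonconstant. After shifting and rescaling $c$, we may assume that $\|c\|\le1$ and that $B_1=\{y:\rho_y(c)<0\}$ and $B_2=\{y:\rho_y(c)>0\}$ have positive measure and cover almost all of $Y$. The functions $w_i=w_{B_i}$ are then positive and sum to one.

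A continuous functional that satisfies the convexity inequality for one fixed weight in $(0,1)$, at all pairs of points, is convex. Suppose convexity fails on a set of positive measure. We can then find $h^1,h^2$ in a countable dense subset of $C(\Theta)$ such that, with $h=w_1h^1+w_2h^2$, the gap
\begin{align*}
D(\phi)=U_\phi(h)-w_1(\phi)U_\phi(h^1)-w_2(\phi)U_\phi(h^2)
\end{align*}
is positive on a set of positive measure. Choose a point $(2\eta,b_1,b_2)$ with $\eta>0$ in the support of the distribution of $(D,U(h^1),U(h^2))$ under $\rho$. Replacing $h^i$ by $h^i-b_i$, and redefining $h$ accordingly, leaves $D$ unchanged. So we may take $b_1=b_2=0$. There are then compact sets $K_n$ with $r_n:=\rho(K_n)>0$ on which
\begin{align*}
|U_\phi(h^i)|\le1/n\qquad\text{and}\qquad|U_\phi(h)-2\eta|\le1/n.
\end{align*}

Choose $\psi_n\in C(\Phi)$ with $\1_{K_n}\le\psi_n\le1$ and $\rho(\psi_n)\le(1+1/n)r_n$, and let $\tau_n=r_n/\sqrt n$. Consider the three losses
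\begin{align*}
L_0=\psi_nh,\qquad L_1=\psi_n(h^1+\eta)+\tau_n(2+c),\qquad L_2=\psi_n(h^2+\eta)+\tau_n(2-c).
\end{align*}
The differences $g^i=L_i-L_0$ satisfy
\begin{align*}
s=w_1g^1+w_2g^2=\eta\psi_n+\tau_n\big(2+(w_1-w_2)c\big)\ge\eta\psi_n+\tau_n>0.
\end{align*}
They also satisfy $|g^i|\le(\|h^i-h\|+\eta)\psi_n+3\tau_n\le Ms$, with $M$ independent of $n$.

Now fix $y$. The density $d\rho_y/d\rho$ lies between two positive constants, and $|U_\phi(\psi_ng)|\le\psi_n(\phi)\|g\|$ for any $g$. So \eqref{eq:rep} gives
\begin{align*}
V_y(L_0)&=2\eta\,\rho_y(K_n)+O(r_n/n),\\
V_y(L_1)&=\eta\,\rho_y(K_n)+\tau_n\big(2+\rho_y(c)\big)+O(r_n/n),\\
V_y(L_2)&=\eta\,\rho_y(K_n)+\tau_n\big(2-\rho_y(c)\big)+O(r_n/n).
\end{align*}
Here $\rho_y(K_n)$ is of exact order $r_n$, while $r_n/n=o(\tau_n)$ and $\tau_n=o(r_n)$. For almost every $y\in B_i$, action $i$ is therefore uniquely optimal for all large $n$. The set on which this fails has measure tending to zero, and Lemma~\ref{lem:test} yields a sure loss. This is a contradiction.
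\end{proof}

Together, the three steps show that $V$ is partially identified. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:gamma}}\label{pf:gamma}

All priors in a partially identified set have marginal $\rho$, so the three cases are exclusive and exhaustive.

Suppose $V^\Pi$ is admissible under point identification. By Proposition~\ref{prop:bayes}, for some $y$ we have $\max_{\pi\in\Pi}\pi_y(c)=\rho_y(c)$ for all $c\in C(\Phi)$. Applying this to $\pm c$ shows that every $\pi\in\Pi$ has marginal $\rho$. This proves the first case.

If the priors share a marginal, then $V^\Pi$ satisfies \eqref{eq:rfb}. Suppose no three-action problem yields a sure loss. By Theorem~\ref{thm:main}, $V^\Pi$ satisfies \eqref{eq:rep}. The set $\{\pi_y:\pi\in\Pi\}$ is compact and convex with support function $V_y^\Pi$, so $\Pi=\{\pi:\pi_y\le V^\Pi_y\}$. By Lemma~\ref{lem:loc}, $\Pi$ is partially identified. This proves the second case. Note that Lemma~\ref{lem:convex} is not needed here, so the sure loss arises from the construction in Lemma~\ref{lem:common}, where one action dominates all optimal rules with a common margin.

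Finally, let $\Pi=\E_\rho[\Pi_\phi]$ and $U_\phi(f)=\max_{\pi\in\Pi_\phi}\pi(f)$. The posterior of $\int\pi_\phi\,d\rho$ is $\int\pi_\phi\,d\rho_y$, and maximizers can be selected measurably \citep[Theorem~18.19]{AB}. Hence $V^\Pi$ satisfies \eqref{eq:rep}, and $\max_{\pi\in\Pi}\pi(f)=\int U_\phi(f)\,d\rho$. Theorem~\ref{thm:main} and \eqref{eq:jensen} give the third case. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:size}}\label{pf:size}

If $R(\cdot,\delta)\ge L_a+\epsilon$, then $L_a\le1-\epsilon$. Every action $b$ chosen at $y$ then has $\pi_y(L_b)\le V_y^\Pi(L_a)\le1-\epsilon$ for each $\pi\in\Pi$. Averaging over $y$ gives $\epsilon\le\pi(R(\cdot,\delta))\le1-\epsilon$, so $\epsilon\le1/2$.

For sharpness, fix $m\ge7$ and let $Y=\{1,\dots,m^2\}$. Let $\Phi$ be the collection of $m$-element subsets of $Y$, with $\rho$ uniform. Given $\phi$, the observation is uniform on $\phi$ with probability $1-1/m$ and uniform on $Y$ otherwise. Assumption~\ref{ass} holds, and every realization has probability at most $1/m$. By symmetry, for $z\ne y$,
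\begin{align*}
\rho_y(\{\phi:y\in\phi\})\ge1-\frac1m,\qquad\rho_y(\{\phi:z\in\phi\})\le\frac{m}{m^2-1}\le\frac2m.
\end{align*}
Let $\theta=(\phi,j)$ with $j\in\{0\}\cup Y$. For $z\in Y$, let $\pi^z$ draw $\phi$ from $\rho$ and set $j=z$ if $z\in\phi$ and $j=0$ otherwise. Let $\Pi$ be the convex hull of these priors. The actions are $0$ and $z\in Y$, with losses
\begin{align*}
L_0=\tfrac12\1\{j\ne0\},\qquad L_z=\Big(\frac12-\frac3m\Big)\1\{j=0\}+\1\{j\notin\{0,z\}\}.
\end{align*}
Evaluating at $\pi^y$ gives $V_y^\Pi(L_0)\ge\frac12-\frac1{2m}$ and $V_y^\Pi(L_z)\ge1-\frac1m$ for $z\ne y$. Evaluating at each $\pi^z$ gives $V_y^\Pi(L_y)\le\frac12-\frac3m+\frac2m=\frac12-\frac1m$. The unique conditional rule therefore takes action $y$ after observing $y$. Its risk is $\frac12-\frac3m$ when $j=0$ and at least $1-\frac1m$ when $j\ne0$. It exceeds $L_0$ by at least $\frac12-\frac3m$ everywhere, and $m$ is arbitrary. \hfill$\blacksquare$

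\subsection{Proof of Proposition~\ref{prop:robust}}\label{pf:robust}

Both parts modify the construction in Lemma~\ref{lem:common}. For the first, fix $n$ and a realization $y$ at which the two derivatives $q_y(\psi_ng^i)$ have the signs found there. As $\epsilon\to0$, the functions
\begin{align*}
p\mapsto\epsilon^{-1}\big[V^\Pi_y\big(f+\epsilon\psi_n(p_1g^1+p_2g^2)\big)-V^\Pi_y(f)\big]
\end{align*}
are uniformly Lipschitz and converge pointwise, hence uniformly, on $\Delta(\mathcal A)$. The limit is linear and is uniquely minimized at the action $\delta^\circ(y)$. We can therefore choose $\epsilon_n$ so that, outside a further set of measure $1/n$, every optimal lottery puts probability at least $1-1/n$ on $\delta^\circ(y)$. Lemma~\ref{lem:test} applies as before.

For the second part, start from a three-action problem in which every optimal rule has risk at least $L_0+\epsilon$ with $\epsilon>0$. Add a constant so that its losses lie in some interval $[0,C]$. The marginal $\rho$ is not a point mass, since otherwise $\Pi$ would be partially identified. So there is $c\in C(\Phi)$ whose positive and negative parts $c^+,c^-$ both have positive $\rho$-integral. Add two actions with losses $Nc^+$ and $Nc^-$. The pointwise minimum of the five losses is zero, so regret equals loss. Since $V_y^\Pi(Nc^\pm)=N\rho_y(c^\pm)\to\infty$, the set $B_N$ on which a new action is optimal has $\nu(B_N)\to0$. Off $B_N$, any optimal rule agrees with an optimal rule of the original problem. Its risk is therefore at least $L_0+\epsilon-C\max_\phi P_\phi(B_N)$, which exceeds $L_0$ for large $N$. \hfill$\blacksquare$

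\subsection{Proof of Proposition~\ref{prop:bounds}}\label{pf:bounds}

The integrand in \eqref{eq:bounds} is a local family, so $V$ is reduced-form Bayesian and responsive. By Theorem~\ref{thm:main} and the uniqueness in Lemma~\ref{lem:loc}, $V$ avoids sure loss if and only if almost every integrand is convex. The maximum is convex. Conversely, suppose the integrand is convex at a $\phi$ whose identified set contains distinct points $\theta_1,\theta_2,\theta_3$, and fix $s<t$. Take disjoint neighborhoods of $\theta_1$ and $\theta_2$ that exclude $\theta_3$. For $i=1,2$, choose a continuous $f_i:\Theta\to[s,t]$ that equals $s$ at $\theta_i$ and equals $t$ outside the neighborhood of $\theta_i$. Each $f_i$ has bounds $(s,t)$ on $\IS(\phi)$, and their average has bounds $(\frac{s+t}2,t)$. Convexity gives $G_\phi(\frac{s+t}2,t)\le G_\phi(s,t)$. Iterating and using continuity, $t=G_\phi(t,t)\le G_\phi(s,t)\le t$. \hfill$\blacksquare$

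\subsection{Proof of Proposition~\ref{prop:hull}}\label{pf:hull}

Let $(\pi^k)$ be dense in $\Pi$, with common marginal $\rho$ and conditional distributions $\pi_\phi^k$. The functionals $\widehat U_\phi(f)=\sup_k\pi_\phi^k(f)$ form a sublinear local family. Let $\widehat V$ be the criterion given by \eqref{eq:rep}. By Lemma~\ref{lem:loc}, the closed convex set $\widehat\Pi=\{\pi:\pi_y\le\widehat V_y\}$ does not depend on $y$ and is partially identified. It contains each $\pi^k$, hence $\Pi$, and $V^{\widehat\Pi}=\widehat V$ by the proof of Theorem~\ref{thm:gamma}.

Let $V\ge V^\Pi$ be partially identified, with local family $U$. Since $V_y\ge\pi_y^k$, Lemma~\ref{lem:loc} shows that $V$ has reduced-form prior $\rho$ and that $U_\phi\ge\pi^k_\phi$ almost everywhere, for every $k$. Hence $V\ge\widehat V$. Taking $V=V^{\Pi'}$ for a partially identified set $\Pi'\supseteq\Pi$ gives $\Pi'\supseteq\widehat\Pi$. \hfill$\blacksquare$

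\end{document}
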